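\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}_K}
\newcommand{\U}{\mathcal{U}_v^{>0}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\modsim}[1]{/\!\sim_{#1}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\begin{abstract}
Krapp and Kuhlmann determined which ordered exponential fields carry a compatible transexponential, and which countable ordered fields can be expanded to ordered transexponential fields. We give short proofs of both results from first principles. In the countable case, one back-and-forth lemma replaces the structure theory of countable exponential fields, and one lemma on shifting blocks of rationals provides both the required exponential rank and the growth of the transexponential. We also show that the valuation theoretic condition in the countable case has to include closure under roots.
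\end{abstract}

\title[Existence of transexponentials]{A short proof of the existence theorems for ordered transexponential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The real exponential field is o-minimal by a theorem of Wilkie \cite{wilkie}, and Miller \cite{miller} showed that an o-minimal expansion of an ordered field which is not power bounded defines an exponential. These results draw attention to the next level of growth, that of functions which outgrow all iterates of the exponential (see \cite{fu} for a recent conditional result on their o-minimality). Such functions arise from the equation $T(x+1)=\exp(T(x))$, as in the work of Boshernitzan \cite{boshernitzan}. Krapp and Kuhlmann \cite{kk} made this equation the basis of a first-order theory of ordered transexponential fields and obtained two existence theorems. The first \cite[Theorem~6.8]{kk} decides from the value group whether a non-archimedean ordered exponential field carries a transexponential. The second \cite[Theorem~7.7]{kk} characterises the countable non-archimedean ordered fields which can be expanded to models of the theory, and shows that the transexponential can then be chosen to outgrow all iterates of the exponential.

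The proof of the second theorem in \cite{kk} has several layers. An initial exponential is supplied by \cite[Theorems~1.44 and~2.23]{kuhlmann} together with results of \cite{krappthesis}. A contraction of prescribed rank is built from an auxiliary automorphism of $\Q$ in \cite[Construction~7.2]{kk}, and the exponential is modified to induce it by means of \cite[Lemma~4.10]{krapp}. A further recursion \cite[Proposition~7.6]{kk} arranges the growth of the transexponential.

In this note, we prove both theorems without any of these results. Apart from linear algebra and calculus, we use only H\"older's embedding theorem and Cantor's theorem on countable dense orders. Two lemmas do the work. Lemma~\ref{lem:baf} corrects an approximate isomorphism of countable valued vector spaces to an exact one, and lets us construct the desired exponential directly. Lemma~\ref{lem:shift} cuts $\Q$ into blocks and moves each block to its neighbour. Applied once it gives the rank, and applied again it gives the growth.

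Several ingredients have precedents. The method of Lemma~\ref{lem:baf} goes back to Brown \cite{brown}. Its use for countable exponential fields, including those with Taylor and growth axioms, is due to S.~Kuhlmann and F.-V.~Kuhlmann (see \cite{kuhlmannII,kuhlmann}). Prescribing the rank through a partition into convex sets is the idea of \cite[Construction~7.2]{kk}, which Lemma~\ref{lem:shift} simplifies. For the first theorem we only condense the argument of \cite[Section~5]{kk}, which is an instance of the classical way of conjugating order automorphisms (cf.\ Holland \cite{holland}).

The note is arranged as follows. Section~\ref{sec:prelim} fixes notation and proves the few standard facts on exponentials that we need. Section~\ref{sec:val} contains the first theorem (Theorem~\ref{thm:criterion}). In Section~\ref{sec:lift} we construct exponentials on countable fields, and in Section~\ref{sec:countable} we deduce the second theorem (Theorem~\ref{thm:countable}). Our statement of the latter differs from that in \cite{kk} in one respect: its first condition includes that the field is root closed. This requirement appears in \cite[Lemma~2.6]{kk} but is omitted from \cite[Theorem~7.7]{kk}, and Example~\ref{ex:roots} shows that the equivalence fails without it. All references to \cite{kk} are to the version of May 2023.

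\section{Preliminaries}\label{sec:prelim}

Our notation is essentially that of \cite{kk,kuhlmann}. The results of this section are known (see \cite{kuhlmann,krappthesis} and \cite[Lemma~9]{rank}), and we include their proofs.

\subsection{Ordered structures}

We let $\N=\{1,2,\ldots\}$. A \textbf{chain} is a non-empty linearly ordered set, and \textbf{monotone} means weakly increasing. By Cantor's theorem, every countable dense chain without endpoints is isomorphic to $\Q$.

Exponents on maps denote iteration. If $\sigma$ is a monotone self-map of a chain $S$ with $\sigma(a)>a$ for all $a$, then $a\sim_\sigma b$ means that $a\leq\sigma^n(b)$ and $b\leq\sigma^n(a)$ for some $n\in\N$. The equivalence classes $[a]_\sigma$ are convex, so they form a chain $S\modsim{\sigma}$.

For a subfield $F$ of $\R$, the \textbf{Hahn sum} $\coprod_S F$ is the group of finitely supported maps $s\colon S\to F$, where $s\neq0$ is positive if $s(\min\supp s)>0$.

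\subsection{Valuations}

A \textbf{valuation} on a $\Q$-vector space $V$ with values in a chain $\Lambda$ is a map $v\colon V\to\Lambda\cup\{\infty\}$ such that $v(x)=\infty$ exactly when $x=0$, $v(qx)=v(x)$ for $q\in\Q\setminus\{0\}$, and $v(x+x')\geq\min\{v(x),v(x')\}$. The sets $\{x\mid v(x)\geq\lambda\}$ form a chain of subspaces, so $v$ takes only finitely many values on a subspace of finite dimension. The \textbf{natural valuation} of an ordered abelian group sends a non-zero element to its archimedean class, larger elements having smaller values. On $\coprod_S F$ it is $s\mapsto\min\supp s$.

\textbf{From now on, $K$ is a non-archimedean ordered field} with natural valuation $v$. We write $R_v$ for the ring of finite elements, $I_v$ for the ideal of infinitesimals, $\U$ for the group of positive units of $R_v$, and $\PP$ for the set of positive infinite elements. By H\"older's theorem, the residue field $\ol K=R_v/I_v$ is a subfield of $\R$. The value group is $G$, and $v_G\colon G\setminus\{0\}\to\Gamma$ is its natural valuation, with value set $\Gamma$. We call $K$ \textbf{root closed} if the group $K^{>0}$ is divisible, and hence a $\Q$-vector space.

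Since $R_v$ is convex, $K/R_v$ is an ordered group. Its positive elements form the chain $\PP/R_v$ of cosets $a+R_v$ with $a\in\PP$. Its natural valuation is $x+R_v\mapsto v(x)$ for $x\notin R_v$, with value set $G^{<0}$.

\subsection{Exponentials}

An \textbf{exponential} on $K$ is an isomorphism of ordered groups $e\colon(K,+)\to(K^{>0},\cdot)$. Its inverse is denoted by $\ell$. It is a \textbf{(GAT$_1$)-exponential} if it satisfies
\begin{itemize}[leftmargin=4em]
\item[(GA)] $e(a)>a^n$ whenever $n\in\N$ and $a\geq n^2$;
\item[(T$_1$)] $|e(a)-1-a|<a^2$ whenever $0<|a|\leq1$.
\end{itemize}
The real exponential $\exp$ satisfies both conditions. A subfield $F$ of $\R$ is \textbf{exponentially closed} if $\exp(F)=F^{>0}$.

\begin{lemma}\label{lem:res}
Let $e$ be an exponential on $K$ satisfying \textup{(T$_1$)}. Then $\ol{e(a)}=\exp(\ol a)$ for $a\in R_v$, and $e(R_v)=\U$. In particular, $\ol K$ is exponentially closed.
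\end{lemma}

\begin{proof}
Let $a\in R_v$. For every integer $n>|a|$, (T$_1$) shows that $e(a)=e(a/n)^n$ is finite with residue $(1+\ol a/n+\varepsilon_n)^n$, where $|\varepsilon_n|\leq\ol a^2/n^2$. Letting $n\to\infty$ gives $\ol{e(a)}=\exp(\ol a)$. If $a\in\PP$, then $e(a)>e(n)$ for all $n\in\N$, so $e(a)$ is infinite and $e(-a)$ is infinitesimal. The remaining claims follow because $e$ is onto $K^{>0}$.
\end{proof}

Such an exponential therefore induces an isomorphism of ordered groups
\[
\mu_e\colon K/R_v\to G,\quad x+R_v\mapsto -v(e(x)).
\]
Passing to archimedean classes, we get an isomorphism of chains $h_e\colon\Gamma\to G^{<0}$ with
\begin{equation}\label{eq:h}
h_e\bigl(v_G(v(e(x)))\bigr)=v(x)\quad\text{for }x\in K\setminus R_v.
\end{equation}
The \textbf{natural contraction} and the \textbf{shift map} of $e$ are the monotone maps
\[
\chi_e=h_e\circ v_G\colon G^{<0}\to G^{<0}\quad\text{and}\quad\zeta_e=v_G\circ h_e\colon\Gamma\to\Gamma.
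\]
Thus $\chi_e\circ h_e=h_e\circ\zeta_e$, and $\chi_e(v(a))=v(\ell(a))$ for $a\in\PP$.

\begin{lemma}\label{lem:ga}
An exponential $e$ on $K$ satisfying \textup{(T$_1$)} satisfies \textup{(GA)} if and only if $\zeta_e(\gamma)>\gamma$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For finite $a\geq n^2$, the inequality $e(a)>a^n$ follows from $\exp(\ol a)>\ol a^n$. As $a$ runs through $\PP$, the value $\gamma=v_G(v(e(a)))$ runs through $\Gamma$, and $\zeta_e(\gamma)=v_G(v(a))$ by \eqref{eq:h}. So $\zeta_e(\gamma)>\gamma$ says that $v(e(a))<nv(a)$ for all $n\in\N$, or equivalently that $e(a)>a^n$ for all $n\in\N$.
\end{proof}

For a (GAT$_1$)-exponential, the maps $e|_{\PP}$, $\zeta_e$ and its conjugate $\chi_e$ thus move every point upwards.

\begin{lemma}\label{lem:rank}
Let $e$ be a \textup{(GAT$_1$)}-exponential on $K$. Then $\Gamma\modsim{\zeta_e}$ is isomorphic to $G^{<0}\modsim{\chi_e}$, and $v$ induces an order-reversing bijection from $\PP\modsim{e}$ onto $G^{<0}\modsim{\chi_e}$.
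\end{lemma}

\begin{proof}
The first claim holds because $h_e$ conjugates $\zeta_e$ to $\chi_e$. For the second, $v$ maps $\PP$ onto $G^{<0}$ and is weakly decreasing, and for $a,b\in\PP$ we have
\[
\ell^n(a)\leq b\ \Rightarrow\ v(b)\leq\chi_e^n(v(a))\ \Rightarrow\ v(b)<\chi_e^{n+1}(v(a))\ \Rightarrow\ \ell^{n+1}(a)<b.
\]
Hence $a\sim_e b$ if and only if $v(a)\sim_{\chi_e}v(b)$.
\end{proof}

\section{Transexponentials and the value group}\label{sec:val}

\textbf{In this section, $e$ is a (GAT$_1$)-exponential on $K$.} The following notions are those of \cite[Definitions~3.1 and~3.2]{kk}.

\begin{definition}
A \textbf{transexponential} on $(K,e)$ is an increasing bijection $T\colon K\to K^{>0}$ which agrees with $e$ on $[0,1]$ and satisfies
\[
T(x+1)=e(T(x))\quad\text{and}\quad T(-x)=T(x)^{-1}\quad\text{for all }x>0.
\]
In this case $(K,e,T)$ is an \textbf{ordered transexponential field}. We say that $T$ has the \textbf{growth property} if $T(a)>e^n(a)$ whenever $n\in\N$ and $a\geq(n+1)^2$.
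\end{definition}

Since $\exp(r)>2r$ for all real $r$, Lemma~\ref{lem:res} gives $e(a)>2a$ for finite $a$. Therefore
\begin{equation}\label{eq:finite}
e^n(1)\in R_v\quad\text{and}\quad e^n(1)\geq2^n\quad\text{for all }n\in\N.
\end{equation}

\begin{proposition}\label{prop:T}
There is a transexponential on $(K,e)$ if and only if there is an isomorphism of chains $\varphi\colon\PP/R_v\to\PP\modsim{e}$. If $\varphi(a+R_v)>[a]_e$ for all $a\in\PP$, then there is one with the growth property.
\end{proposition}

\begin{proof}
Let $T$ be a transexponential. As $T(n)=e^n(1)$ for $n\in\N$, \eqref{eq:finite} shows that $T(\PP)=\PP$. For $x,y\in\PP$, we have $x\leq y+n$ if and only if $T(x)\leq e^n(T(y))$. So $x-y\in R_v$ if and only if $T(x)\sim_e T(y)$, and $T$ induces an isomorphism $\varphi$.

Conversely, let $\varphi$ be given. For each coset $C\in\PP/R_v$ choose $a_C\in C$ and $c_C\in\varphi(C)$. For $t\in K$ with $0\leq t<1$, put
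\begin{align*}
T(n+t)&=e^{n+1}(t)&&(n\in\N\cup\{0\}),\\
T(a_C+n+t)&=e^n\bigl((1-t)c_C+t\,e(c_C)\bigr)&&(n\in\Z).
\end{align*}
The first line maps $[n,n+1)$ increasingly onto $[e^n(1),e^{n+1}(1))$, and these intervals partition $R_v^{\geq1}$ by \eqref{eq:finite}. The second maps $[a_C+n,a_C+n+1)$ increasingly onto $[e^n(c_C),e^{n+1}(c_C))$, and these intervals partition $\varphi(C)$. So $T$ is an increasing bijection $K^{\geq0}\to K^{\geq1}$. By construction, it agrees with $e$ on $[0,1]$ and satisfies $T(x+1)=e(T(x))$. Setting $T(-x)=T(x)^{-1}$ makes it a transexponential.

Now suppose that $\varphi(a+R_v)>[a]_e$ for all $a\in\PP$. For such $a$, the element $T(a)\in\varphi(a+R_v)$ exceeds every $e^n(a)\in[a]_e$. For finite $a\geq(n+1)^2$, let $m$ be the integer part of $a$. Then $m\geq2n+1$, so
\[
e^{m-n}(1)\geq2^{m-n}\geq2(m-n)\geq m+1>a.
\]
Applying $e^n$ gives $T(a)\geq T(m)=e^m(1)>e^n(a)$.
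\end{proof}

\begin{theorem}[{\cite[Theorem~6.8]{kk}}]\label{thm:criterion}
For a \textup{(GAT$_1$)}-exponential $e$ on a non-archimedean ordered field $K$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There is a transexponential on $(K,e)$.
\item The chains $G^{<0}$ and $G^{<0}\modsim{\chi_e}$ are isomorphic.
\item The chains $\Gamma$ and $\Gamma\modsim{\zeta_e}$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The reverse of the chain $\PP/R_v$ is isomorphic to $G^{<0}$ via $-\mu_e$, and the reverse of $\PP\modsim{e}$ is isomorphic to $G^{<0}\modsim{\chi_e}$ by Lemma~\ref{lem:rank}. So (i) and (ii) are equivalent by Proposition~\ref{prop:T}. Conditions (ii) and (iii) are equivalent because $h_e$ is an isomorphism conjugating $\zeta_e$ to $\chi_e$.
\end{proof}

\section{Exponentials on countable fields}\label{sec:lift}

In the following lemma, $(x,y)\in M_\lambda$ should be read as saying that $y$ is an acceptable image of $x$ to the precision required at level $\lambda$.

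\begin{lemma}\label{lem:baf}
Let $(V,v)$ and $(W,w)$ be countable valued $\Q$-vector spaces with values in a chain $\Lambda$. Let $(M_\lambda)_{\lambda\in\Lambda}$ be subspaces of $V\times W$ with $M_\lambda\supseteq M_{\lambda'}$ for $\lambda\leq\lambda'$. Call $(x,y)$ \textbf{matched} if it is $(0,0)$, or if it lies in some $M_\lambda$ with $v(x)=w(y)=\lambda$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item for $(x,y)\in M_\lambda$, we have $v(x)=\lambda$ if and only if $w(y)=\lambda$;
\item every element of $V$ and every element of $W$ occurs in a matched pair.
\end{enumerate}
Then there is a linear isomorphism $f\colon V\to W$ such that every pair $(x,f(x))$ is matched.
\end{lemma}

\begin{proof}
Let $U\subseteq V\times W$ be a finite-dimensional subspace consisting of matched pairs, let $U_1$ be its projection to $V$, and let $z\in V\setminus U_1$. Choose $a\in z+U_1$ of maximal value and, by (b), a matched pair $(a,b)$. We claim that $U+\Q(a,b)$ again consists of matched pairs.

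Let $(x,y)\in U$, $q\in\Q\setminus\{0\}$ and $\lambda=v(x+qa)$. Maximality gives $v(a)\geq v(a+x/q)=\lambda$, and hence also $v(x)\geq\lambda$. So $(a,b)$ and $(x,y)$ both lie in $M_\lambda$, and therefore so does $(x+qa,y+qb)$. By (a), this pair is matched.

We can thus enlarge $U$ to cover any given element of $V$ and, by symmetry, any given element of $W$. Starting from $\{0\}$ and running through the countable sets $V$ and $W$, we obtain a subspace of matched pairs which projects onto both. In a matched pair, $x=0$ if and only if $y=0$. So this subspace is the graph of an isomorphism.
\end{proof}

We apply the lemma once to the infinite elements and once to the infinitesimals.

\begin{proposition}\label{prop:hahn}
If $K$ is countable, then there is an isomorphism of ordered groups $f\colon K/R_v\to\coprod_{G^{<0}}\ol K$ with $\min\supp f(x+R_v)=v(x)$ for all $x\notin R_v$.
\end{proposition}

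\begin{proof}
Give both groups their natural valuations. For $\lambda\in G^{<0}$, choose $t_\lambda>0$ of value $\lambda$ and put
\[
M_\lambda=\bigl\{(x+R_v,s)\bigm| v(x)\geq\lambda,\ \supp s\geq\lambda,\ s(\lambda)=\ol{x/t_\lambda}\bigr\}.
\]
These subspaces are well defined, as $R_v/t_\lambda\subseteq I_v$. They decrease, since for a pair in $M_{\lambda'}$ with $\lambda'>\lambda$ both $s(\lambda)$ and $\ol{x/t_\lambda}$ vanish. Both sides of (a) say that $s(\lambda)\neq0$, and (b) holds because $x\mapsto\ol{x/t_\lambda}$ maps the elements of value $\lambda$ onto $\ol K\setminus\{0\}$. The entries of a matched pair have the same sign, so the isomorphism given by Lemma~\ref{lem:baf} preserves the order.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $K$ be countable and root closed, and let $\ol K$ be exponentially closed. Then every isomorphism of ordered groups $\mu\colon K/R_v\to G$ equals $\mu_e$ for some exponential $e$ on $K$ satisfying \textup{(T$_1$)}.
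\end{proposition}

\begin{proof}
The groups $1+I_v\subseteq\U$ are $\Q$-subspaces of $K^{>0}$. On $1+I_v$, the map $w(y)=v(y-1)$ is a valuation with values in $G^{>0}$. This follows from $yy'-1=(y-1)y'+(y'-1)$ and the fact that $y^n-1$ is $y-1$ times a unit for $n\in\Z\setminus\{0\}$. Let $E(x)=1+x+x^2/2$, and for $\lambda\in G^{>0}$ put
\[
M_\lambda=\bigl\{(x,y)\in I_v\times(1+I_v)\bigm| v(x)\geq\lambda,\ v(y-E(x))>2\lambda\bigr\}.
\]
These sets decrease with $\lambda$. The last condition says that $y\equiv E(x)$ modulo the subspace $N_\lambda=\{u\in 1+I_v\mid w(u)>2\lambda\}$. If $v(x),v(x')\geq\lambda$, then
\[
E(x)E(x')-E(x+x')=\tfrac12xx'(x+x')+\tfrac14(xx')^2
\]
has value at least $3\lambda$. So $x\mapsto E(x)N_\lambda$ is a group homomorphism on $\{x\mid v(x)\geq\lambda\}$, hence $\Q$-linear, and $M_\lambda$ is a subspace. Condition (a) holds because $v(y-1-x)>\lambda$ on $M_\lambda$. Condition (b) holds because, for $x\in I_v$, the pairs $(x,E(x))$ and $(x-x^2/2,\,1+x)$ are matched; for the latter, note that $E(x-x^2/2)=1+x-x^3/2+x^4/8$. Lemma~\ref{lem:baf} now gives an isomorphism $e\colon I_v\to1+I_v$ with
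\begin{equation}\label{eq:taylor}
e(x)\in1+x+x^2\bigl(\tfrac12+I_v\bigr)\quad\text{for all }x\in I_v.
\end{equation}

An isomorphism between subspaces of two vector spaces can be extended to the whole spaces so as to induce any given isomorphism of the quotients: choose complements. We first extend $e$ to $R_v\to\U$, inducing $\exp\colon\ol K\to\ol K^{>0}$. We then extend it to $K\to K^{>0}$, inducing $\mu$, where $K^{>0}/\U$ is identified with $G$ via $-v$.

If $x>0$, then $e(x)>1$. This follows from \eqref{eq:taylor}, from $\ol{e(x)}=\exp(\ol x)>1$, or from $-v(e(x))=\mu(x+R_v)>0$, according as $v(x)$ is positive, zero or negative. So $e$ is an exponential. It satisfies (T$_1$) on $I_v$ by \eqref{eq:taylor}, and on the rest of $[-1,1]$ because the strict inequality holds for the residues.
\end{proof}

\section{Countable models}\label{sec:countable}

It remains to choose $\mu$ in Proposition~\ref{prop:exp} and $\varphi$ in Proposition~\ref{prop:T}. The same lemma makes both choices. Products of chains are ordered lexicographically.

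\begin{lemma}\label{lem:shift}
Let $p\colon X\to Y$ be a monotone surjection between chains isomorphic to $\Q$. Let $\Delta$ be a countable chain and $d\in\Z$. Then $Y$ is the ordered union of non-empty convex blocks $Y_{\delta,n}$, indexed by $\Delta\times\Z$, and there is an isomorphism $\varphi\colon X\to Y$ mapping each $p^{-1}(Y_{\delta,n})$ onto $Y_{\delta,n+d}$.
\end{lemma}

\begin{proof}
By Cantor's theorem we may take $Y=\Delta\times\Z\times\Q$. Put $Y_{\delta,n}=\{(\delta,n)\}\times\Q$. The set $p^{-1}(Y_{\delta,n})$ is convex in $X$, hence dense, and it has no endpoints because $p$ maps it monotonically onto $Y_{\delta,n}$. By Cantor's theorem it is isomorphic to $Y_{\delta,n+d}$. Let $\varphi$ be the union of such isomorphisms.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem~7.7]{kk}}]\label{thm:countable}
For a countable non-archimedean ordered field $K$, the following are equivalent:
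\begin{enumerate}[label=(\roman*)]
\item $K$ is root closed, $\ol K$ is exponentially closed, and $G\cong\coprod_\Q\ol K$ as ordered groups.
\item There is a \textup{(GAT$_1$)}-exponential on $K$.
\item $K$ has an expansion to an ordered transexponential field.
\item $K$ has an expansion to an ordered transexponential field $(K,e,T)$ in which $T$ has the growth property.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are trivial.

(ii)$\Rightarrow$(i). The group $K^{>0}\cong(K,+)$ is divisible, and $\ol K$ is exponentially closed by Lemma~\ref{lem:res}. The map $\mu_e$ and Proposition~\ref{prop:hahn} give $G\cong K/R_v\cong\coprod_{G^{<0}}\ol K$. As $G$ is countable, divisible and non-zero, $G^{<0}\cong\Q$.

(i)$\Rightarrow$(iv). We identify $G$ with $\coprod_\Gamma\ol K$, where $\Gamma\cong\Q$. Again $G^{<0}\cong\Q$.

\emph{The exponential.} Apply Lemma~\ref{lem:shift} to $v_G\colon G^{<0}\to\Gamma$ with $\Delta=\Q$ and $d=-1$. We get blocks $\Gamma_{\delta,n}$ and an isomorphism $\psi\colon G^{<0}\to\Gamma$. By Proposition~\ref{prop:hahn}, followed by reindexing along $\psi$, there is an isomorphism of ordered groups
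\[
\mu\colon K/R_v\to\coprod_{G^{<0}}\ol K\to\coprod_\Gamma\ol K=G
\]
with $v_G(\mu(x+R_v))=\psi(v(x))$ for $x\notin R_v$. Let $e$ be the exponential given by Proposition~\ref{prop:exp}. Then $h_e=\psi^{-1}$ by \eqref{eq:h}, so $\zeta_e=v_G\circ\psi^{-1}$ maps each block $\Gamma_{\delta,n}$ onto the next block $\Gamma_{\delta,n+1}$. In particular $\zeta_e(\gamma)>\gamma$ for all $\gamma$, and $e$ satisfies (GA) by Lemma~\ref{lem:ga}. Moreover, the $\sim_{\zeta_e}$-classes are the sets $\bigcup_{n\in\Z}\Gamma_{\delta,n}$ for $\delta\in\Q$. By Lemma~\ref{lem:rank}, $\PP\modsim{e}$ is isomorphic to $\Q$.

\emph{The transexponential.} If $a\in\PP$ and $b\in a+R_v$, then $b<a^2<e(a)$ and likewise $a<e(b)$. So $p(a+R_v)=[a]_e$ defines a monotone surjection from $\PP/R_v\cong G^{>0}\cong\Q$ onto $\PP\modsim{e}$. Lemma~\ref{lem:shift}, with $\Delta$ a point and $d=1$, gives an isomorphism $\varphi$ between these chains with $\varphi(a+R_v)>[a]_e$ for all $a\in\PP$. By Proposition~\ref{prop:T}, there is a transexponential on $(K,e)$ with the growth property.
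\end{proof}

\begin{remark}
The parameters of Lemma~\ref{lem:shift} yield further results of \cite[Section~7]{kk}. Taking an arbitrary countable chain $\Delta$ in the first step gives a (GAT$_1$)-exponential with $\Gamma\modsim{\zeta_e}\ \cong\Delta$. The second step applies to every (GAT$_1$)-exponential on a countable $K$ which admits a transexponential, and with $d=-1$ it gives a transexponential without the growth property.
\end{remark}

We finish by showing that root closure cannot be omitted from Theorem~\ref{thm:countable}~(i).

\begin{example}\label{ex:roots}
Let $F$ be a countable exponentially closed subfield of $\R$, let $G=\coprod_\Q F$, and let $K=F(t^g\mid g\in G)$, ordered as a subfield of the power series field $F((G))$. Then $K$ is countable with residue field $F$ and value group $G$. Fix $g\in G^{>0}$. A square root of $1+t^g$ in $K$ would lie in $F(t^h\mid h\in H)$ for some finitely generated subgroup $H$ containing $g$. Choose a basis $h_1,\ldots,h_r$ of $H$ with $g=mh_1$ for some $m\in\N$. The elements $X_i=t^{h_i}$ are algebraically independent over $F$, and the squarefree polynomial $1+X_1^m$ is not a square in $F(X_1,\ldots,X_r)$. So $K$ is not root closed and admits no exponential, although it satisfies the other two conditions in (i).
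\end{example}

\end{document}
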